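\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\cov}{\mathrm{Cov}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ssp}{\mathsf{p}}

\begin{document}

\title[Variance of stationary KPZ: a short proof]{A short proof of the
Bal\'azs-Quastel-Sepp\"al\"ainen theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the stationary KPZ equation on the line has height
variance of order $t^{2/3}$, with explicit constants for all $t\geq1$. The new
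step is an elementary inequality: the standard deviation of the height, times
the displacement of the polymer endpoint, is at least $t/8$. The lower bound on
the variance then follows from the upper bound on the displacement, and no
coupling or change of measure is needed. The proof also avoids Malliavin
calculus.
\end{abstract}

\maketitle

\section{Main result}

Let $\xi$ be a space-time white noise, and let $W$ be an independent standard
two-sided Brownian motion with $W(0)=0$. The stationary solution of the KPZ
equation is $h=\log Z$, where $Z$ solves the stochastic heat equation (SHE)
\begin{equation}\label{e.she}
\begin{aligned}
&\partial_t Z(t,x)=\tfrac12\Delta Z(t,x)+\xi(t,x)Z(t,x),\qquad t>0,\ x\in\R,\\
&Z(0,x)=e^{W(x)}.
\end{aligned}
\end{equation}
We prove the theorem of Bal\'azs, Quastel and Sepp\"al\"ainen \cite{bqs}, as
formulated in \cite[Theorem 1.1]{gk}, with numerical constants.

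\begin{theorem}\label{t.main}
For every $t\geq1$,
\[
\frac{1}{2500}\,t^{2/3}\leq \Var\,h(t,0)\leq \frac{25}{4}\,t^{2/3}.
\]
\end{theorem}

\subsection{Context}

The original proof \cite{bqs} passes to the limit in estimates for the second
class particle of the weakly asymmetric exclusion process. It is an instance of
the coupling method, which goes back to Cator and Groeneboom \cite{cg} and was
developed for growth models, particle systems and polymers in
\cite{bcs,bs,sv}. See \cite{lns,gt,ksz} for more recent extensions. The work
closest to this note is that of Gu and Komorowski \cite{gk}, who carried out the
method directly for the SHE. They identify the variance with the mean
displacement of a polymer endpoint, and they bound it from above by convexity in
the drift of the initial data. Their lower bound is a separate and longer
argument, modeled on \cite{bs,bqs}. A drift is added to $W$ on a finite
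interval, the perturbed solution is compared with a stationary one, and the
perturbation is removed by the Girsanov theorem.

Our main observation is that this separate argument can be dropped. Let $\sigma$
be the standard deviation of $h(t,0)$, and let $\ell$ be the $L^2$ norm of the
quenched mean distance of the polymer endpoint from the origin. We show that,
for all $t,x>0$,
\begin{equation}\label{e.three}
\sigma^2\leq\ell,\qquad
\frac{x\ell}{t}\leq\log2+\frac{x^2}{2t}+2\sqrt x+4\sigma,\qquad
\sqrt x\leq\frac{x\ell}{t}+2\sigma.
\end{equation}
The first two inequalities give $\sigma^2\leq\ell\leq Ct^{2/3}$ for $t\geq 1$.
The third gives $\sigma\ell\geq t/8$, so both of these upper bounds have the
right order. The reason for the third inequality is the following. Adding a
drift $x/t$ to the initial data changes the centered height by $W(x)$, up to an
error of at most $2\sigma$ in $L^2$. On the other hand, as $x$ varies, the
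centered height moves in $L^2$ with speed at most $\ell/t$.

We have not seen this proof of the lower bound elsewhere. The other ideas have
earlier sources. The first inequality in \eqref{e.three} comes from the variance
identity of \cite[Proposition 2.1]{gk}. We reprove it by the method of that
paper, Gaussian integration by parts, which is also used in \cite{pim,lp}.
Closing an inequality between $\sigma$ and $\ell$ by varying the drift is the
scheme of \cite{cg,bcs,sv,ns,gk}. Proposition~\ref{p.tilt} is a pathwise form of
the classical statistical tilt symmetry, see \cite{hf} and
\cite[Proposition 2.7]{gk}. Finally, estimating the variance of a difference of
two free energies from both sides is a device used by Chatterjee \cite{cha} and
by Auffinger and Damron \cite{ad} to prove the KPZ scaling relation.

The steps that we share with \cite{gk} are also shorter here. We integrate by
parts once, in a single real Gaussian variable. The decay of spatial
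correlations, obtained in \cite[Appendix A]{gk} from the Clark-Ocone formula and
bounds on the propagator, is just the mixing property of white noise. One use of
Jensen's inequality replaces the separate estimates of the quenched mean and the
quenched variance, and no bound on the annealed density of the endpoint is
required. We take from the literature only the standard facts (F1)--(F3) below.
They concern a fixed time, they say nothing about the growth of $\sigma$ or
$\ell$, and \cite{gk} relies on facts of the same kind.

Section~\ref{s.polymer} introduces the polymer and proves two identities for it.
The upper bound is derived in Section~\ref{s.up} and the lower bound in
Section~\ref{s.low}. We write $\EE$ for the expectation over $(\xi,W)$ and
$\|X\|_2=(\EE X^2)^{1/2}$. Integrals without limits are over $\R$. The time
$t>0$ is fixed and mostly omitted from the notation.

\section{Continuum directed polymer}\label{s.polymer}

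Denote by $\cZ_t(x,y)$ the value at $(t,x)$ of the solution of the SHE with
initial data $\delta_y$, and put $q(y)=(2\pi t)^{-1/2}e^{-y^2/(2t)}$. We use the
following facts.

\begin{enumerate}
\item[(F1)] \emph{Green's function.} The field $\cZ_t(\cdot,\cdot)$ is a
measurable function of $\xi$, it is continuous and strictly positive, and
$Z(t,x)=\int\cZ_t(x,y)e^{W(y)}dy$. Replacing $\xi$ by $\xi(\cdot,a+\cdot)$ turns
$\cZ_t(x,y)$ into $\cZ_t(x+a,y+a)$. The process $y\mapsto\cZ_t(0,y)/q(y)$ is
stationary, by the shear invariance of $\xi$. See
\cite[Section 2 and Appendix A]{ajrs}, and the earlier \cite{akq} and
\cite[Proposition 1.4]{acq}.

\item[(F2)] \emph{Moments.} We have $\EE\,\cZ_t(0,0)=q(0)$ and
$\EE[\cZ_t(0,0)^{-1}]<\infty$, see \cite{akq} and \cite{mf} respectively.

\item[(F3)] \emph{Invariance of Brownian motion.} For $x>0$, the increment
$h(t,x)-h(t,0)$ has law $N(0,x)$, see \cite{bg,fq}.
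\end{enumerate}

Define the potential
\[
V(y)=\log\frac{\cZ_t(0,y)}{q(y)}+W(y).
\]
The height at the origin and the quenched density of the polymer endpoint are
\begin{equation}\label{e.Hp}
H=h(t,0)=\log\int q(y)e^{V(y)}dy,\qquad \ssp(y)=q(y)e^{V(y)-H},
\end{equation}
and the two quantities in \eqref{e.three} are
\[
\sigma=\sqrt{\Var\,H},\qquad \ell=\Big\|\int|y|\,\ssp(y)dy\Big\|_2 .
\]
By (F1) and (F2), $\EE e^{\pm V(y)}\leq C_te^{|y|/2}$ for some finite $C_t$.
Hence $\int e^{k|y|}q(y)e^{V(y)}dy$ has finite mean for every $k\geq0$. Thus
$\EE e^H<\infty$, and almost surely $\ssp$ has all exponential moments. Jensen's
inequality gives $\EE e^{-H}\leq\int q(y)\EE e^{-V(y)}dy<\infty$. In particular
$H\in L^2$.

Our first identity expresses the variance through the polymer.

\begin{proposition}\label{p.var}
We have $\sigma^2=\EE\int|y|\,\ssp(y)dy$. Consequently $\sigma^2\leq\ell$.
\end{proposition}

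\begin{proof}
For $x>0$, consider the measure preserving shift
\[
\tau_x(\xi,W)=\big(\xi(\cdot,x+\cdot),\,W(x+\cdot)-W(x)\big),
\]
and let $D_x=H\circ\tau_x-H$. By (F1), $H\circ\tau_x=h(t,x)-W(x)$, so (F3) gives
$\EE[(D_x+W(x))^2]=x=\EE[W(x)^2]$. We expand the square and use
$W(x)=-W(-x)\circ\tau_x$ to obtain
\begin{equation}\label{e.D}
\tfrac12\EE D_x^2=-\EE[D_xW(x)]=\EE[HN],\qquad N:=W(x)+W(-x).
\end{equation}

The Gaussian variable $N$ has variance $2x$, and
$c(y):=\EE[NW(y)]=\min(|y|,x)$. Therefore, with $W^\perp=W-cN/(2x)$, the pair
$(\xi,W^\perp)$ is independent of $N$. Given this pair, $H=f(N)$, where
\[
f(n)=\log\int\cZ_t(0,y)\exp\Big(W^\perp(y)+\frac{n\,c(y)}{2x}\Big)dy.
\]
The function $f$ is smooth, $0\leq f'\leq\frac12$, and
$2xf'(N)=\int c(y)\ssp(y)dy$. Integration by parts against the density of $N$
gives $\EE[Nf(N)]=2x\,\EE f'(N)$. Since
$\frac12\EE D_x^2=\sigma^2-\cov[H,H\circ\tau_x]$, the identity \eqref{e.D}
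becomes
\begin{equation}\label{e.finite}
\sigma^2-\cov[H,H\circ\tau_x]=\EE\int\min(|y|,x)\,\ssp(y)dy.
\end{equation}

Now let $x\to\infty$. By monotone convergence, it suffices to show that the
covariance tends to zero. Let $G_R$ be the conditional expectation of $H$ given
the restrictions of $\xi$ and $W$ to the spatial interval $[-R,R]$. If $x>2R$,
then $G_R$ and $G_R\circ\tau_x$ are independent, so the Cauchy-Schwarz
inequality yields
\[
|\cov[H,H\circ\tau_x]|\leq2\sigma\|H-G_R\|_2.
\]
The right side vanishes as $R\to\infty$, by martingale convergence.
\end{proof}

Our second identity concerns the smooth random function
\begin{equation}\label{e.F}
F(x)=\log\int e^{xy/t}\,\ssp(y)dy-\frac{x^2}{2t},\qquad x\in\R.
\end{equation}
Apart from the deterministic term, $F(x)$ is the change of the height when a
drift $x/t$ is added to $W$.

\begin{proposition}\label{p.tilt}
For every $x\in\R$ there is a pair $(H_x,\ssp_x)$, with the same law as
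$(H,\ssp)$, such that
\begin{equation}\label{e.tilt}
F(x)=W(x)+H_x-H,\qquad F'(x)=\frac1t\int y\,\ssp_x(y)dy.
\end{equation}
Consequently,
\begin{equation}\label{e.key}
\|F(x)-W(x)\|_2\leq2\sigma,\qquad \|F'(x)\|_2\leq\frac{\ell}{t}.
\end{equation}
\end{proposition}

\begin{proof}
The potential $V$ is the sum of a stationary process and the independent
Brownian motion $W$. Hence the process $V_x(y)=V(x+y)-W(x)$ has the same law as
$V$. Define $(H_x,\ssp_x)$ by the integral formulas in \eqref{e.Hp}, with $V_x$
in place of $V$. Since $q(y)e^{xy/t-x^2/(2t)}=q(y-x)$, we have
\[
F(x)=\log\int q(y-x)e^{V(y)}dy-H,\qquad
F'(x)=\frac{\int(y-x)\,q(y-x)e^{V(y)}dy}{t\int q(y-x)e^{V(y)}dy}.
\]
The substitution $y\mapsto x+y$ gives \eqref{e.tilt}. The first bound in
\eqref{e.key} holds because $H_x$ and $H$ have equal means and standard
deviation $\sigma$. The second holds because
$|\int y\,\ssp_x(y)dy|\leq\int|y|\,\ssp_x(y)dy$.
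\end{proof}

\section{Upper bound}\label{s.up}

In this section we prove that
\begin{equation}\label{e.up}
\sigma^2\leq\ell\leq\tfrac{25}{4}\,t^{2/3},\qquad t\geq1.
\end{equation}

\begin{lemma}\label{l.up}
For all $t,x>0$,
\[
\frac{x\ell}{t}\leq\log2+\frac{x^2}{2t}+2\sqrt x+4\sigma.
\]
In particular, $\ell$ is finite.
\end{lemma}

\begin{proof}
By Jensen's inequality and \eqref{e.F},
\[
\begin{aligned}
\frac xt\int|y|\,\ssp(y)dy
&\leq\log\int\big(e^{xy/t}+e^{-xy/t}\big)\ssp(y)dy\\
&\leq\log2+\frac{x^2}{2t}+|F(x)|+|F(-x)|.
\end{aligned}
\]
Take $L^2$ norms, and note that $\|F(\pm x)\|_2\leq\sqrt x+2\sigma$ by
\eqref{e.key}.
\end{proof}

\begin{proof}[Proof of \eqref{e.up}]
Write $\ell=u^2t^{2/3}$ with $u\geq0$. Proposition~\ref{p.var} gives
$\sigma\leq ut^{1/3}$. Apply Lemma~\ref{l.up} with $x=4t^{2/3}$ and divide by
$t^{1/3}\geq1$. The result is
\[
4u^2\leq\log2+8+4+4u\leq13+4u.
\]
Thus $(2u-1)^2\leq14$, and so $u\leq5/2$.
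\end{proof}

\section{Lower bound}\label{s.low}

To finish the proof of Theorem~\ref{t.main}, we show that
\begin{equation}\label{e.low}
\sigma\geq\tfrac1{50}\,t^{1/3},\qquad t\geq1.
\end{equation}

\begin{lemma}\label{l.low}
For all $t>0$, we have $\sigma\ell\geq t/8$.
\end{lemma}

\begin{proof}
Let $x>0$. Since $F(0)=0$, Minkowski's inequality and \eqref{e.key} give
\[
\sqrt x=\|W(x)\|_2\leq\|W(x)-F(x)\|_2+\int_0^x\|F'(z)\|_2\,dz
\leq2\sigma+\frac{x\ell}{t}.
\]
The number $\ell$ is finite by Lemma~\ref{l.up}, and it is positive because
$\ssp$ is a probability density. We may therefore choose $\sqrt x=t/(2\ell)$,
which gives $t/(4\ell)\leq2\sigma$.
\end{proof}

\begin{proof}[Proof of \eqref{e.low}]
By Lemma~\ref{l.low} and \eqref{e.up},
\[
\sigma\geq\frac{t}{8\ell}\geq\frac{t}{50\,t^{2/3}}=\frac{t^{1/3}}{50}.\qedhere
\]
\end{proof}

\end{document}
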